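\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cons}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\ob}{\mathrm{ob}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\GSpec}{GSpec}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
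\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator*{\colim}{colim}

\title[Artin's criterion for Gelfand stacks]{Artin's criterion for Gelfand stacks and an application to non-algebraic mapping stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a representability criterion for $p$-adic analytic stacks over any Gelfand ring, for instance a perfectoid ring. A truncated, locally finitely presented stack with a finite deformation theory is an Artin stack if and only if it satisfies excision for overconvergent thickenings of a point and commutes with arbitrary products of such thickenings. No convergent versal family is assumed: convergence follows from the axioms. This supplies the criterion asked for in \cite{Wa}. We also show that the literal translation of the Artin--Lurie theorem is false, and that countable products do not suffice. As an application, we verify the criterion for maps from a proper rigid space to a quotient stack.
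\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Geometricity of analytic stacks}

In algebraic geometry one rarely writes down an atlas for a moduli stack. One checks that the stack is locally of finite presentation, that it has a good deformation theory, and that formal deformations are effective. The criterion of Artin \cite{Ar}, or its derived form \cite{Lu}, then produces the atlas. Wang \cite[\S1.1]{Wa} points out that no such criterion is available for the analytic stacks of $p$-adic geometry, such as the Gelfand stacks of \cite{ABLRS}. For mapping stacks between algebraic objects, \cite{Wa} avoids the problem by importing an algebraic atlas through a relative GAGA theorem.

The obstacle is convergence. Deformation theory gives a formal versal family, and it is not evident that any abstract property of a functor can force a positive radius of convergence. In this paper we find such a property.

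Fix a Gelfand ring $\Lambda$. We call a functor $F$ from Gelfand $\Lambda$-algebras to anima \emph{admissible} if it satisfies the usual formal hypotheses: it is truncated, locally of finite presentation, nilcomplete and infinitesimally cohesive, and it has an almost perfect cotangent complex (Definition \ref{admissible}). A \emph{thickening} of a complete field $L$ is a static Gelfand ring $A$ with a surjection $A\to L$ whose kernel has spectral norm zero. Examples are $L[t]/t^2$, the ring $L\{t\}$ of convergent power series, and $L[[t]]$.

\begin{defn}\label{exact}
The functor $F$ is \emph{$\dagger$-exact} if the following conditions hold for every geometric point $\Lambda\to L$, in the category of $\Lambda$-algebras that are thickenings of $L$.
\begin{itemize}
\item[(E1)] If $A\to C$ is surjective and $B\to C$ is arbitrary, then $F(A\times_CB)\simeq F(A)\times_{F(C)}F(B)$.
\item[(E2)] For every set-indexed family $(A_i)$ we have $F(\prod_LA_i)\simeq\prod_{F(L)}F(A_i)$. Here the products are fibre products over $L$ and over $F(L)$.
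\end{itemize}
\end{defn}

\begin{thm}[Theorem \ref{main}]\label{intro-main}
An admissible functor over any Gelfand ring is an Artin stack if and only if it is $\dagger$-exact. In that case it has a smooth atlas by finite-dimensional derived Berkovich spaces over $\Lambda$. The atlas has sections \'etale locally, so it is a $!$-surjection.
\end{thm}

The theorem covers higher and derived stacks, and the base need not be noetherian. Condition (E2) takes the place of effectivity. Some change to the algebraic axioms is unavoidable:

\begin{thm}[Theorem \ref{counter}]\label{intro-counter}
There is an admissible Gelfand stack over $\Qp$ that commutes with all filtered colimits and all countable limits of Gelfand rings, and has no smooth atlas.
\end{thm}

This stack satisfies the literal analogue of every hypothesis of the Artin--Lurie theorem, including effectivity. It also satisfies (E1), and (E2) for countable families.

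The earlier criteria known to us take the analytic input as a hypothesis. Porta and Yu \cite{PY}, and Savage \cite{Sa} in a more general setting, assume that the classical truncation is already geometric. Mikami \cite[\S3]{Mi} has recently proved a criterion for rigid analytic stacks over a field, building on \cite{Ha} and \cite{War}; see also \cite{Bi1} in the complex case. It assumes that the diagonal is representable and that enough \emph{analytic} families are given which are formally versal. For $(\varphi,\Gamma)$-modules, Mikami constructs these families by explicit estimates. Bingener's abstract existence theorem \cite{Bi2} starts from a presentation of the moduli problem by convergent maps. Deformation theory for Gelfand stacks, and a notion of $\dagger$-cohesive stack, appear in \cite{ALRS}. Condition (E1) is a cohesiveness condition and we do not claim it as new. The new point is that, together with (E2), it implies convergence.

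\subsection{The convergence theorem}

The main ingredient is a convergent form of Schlessinger's theorem \cite{Sc}.

\begin{thm}[Theorem \ref{local} and Remark \ref{versal}]
Let $\Lambda$ be a thickening of an algebraically closed field $L$, let $F$ be admissible and $\dagger$-exact over $\Lambda$, and let $x\in F(L)$. Then $x$ has a versal deformation over a ring
\[
\Lambda\{t_1,\dots,t_n\}/(g_1,\dots,g_r),\qquad n=\dim\pi_0(x^*\LL_F),\quad r=\dim\pi_1(x^*\LL_F).
\]
\end{thm}

The proof never constructs the formal versal family. By (E2), the product of all finitely presented deformations of $x$ is again a deformation. By finite presentation it descends to an infinite-dimensional analytic germ $Z$, from which every deformation is induced. Enlarge $Z$ infinitesimally as far as the obstructions allow. The enlarged family is again induced from $Z$, which gives a self-map $\phi$ of the ambient germ. Using (E1), we arrange that the derivative of $\phi$ is a projector of rank $n$. In non-archimedean geometry such a map has an invariant analytic submanifold of dimension $n$. On that submanifold the infinitely many equations of $Z$ reduce to the $r$ obstruction equations.

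The first step is borrowed from Brown representability \cite{Br}; for linear functors, commutation with products also underlies \cite{Ha}. Passing through infinite-dimensional analytic spaces goes back to Douady \cite{Do}. The derived structure on a chart is built by Lurie's method \cite{Lu}. To reach non-classical points, we adjoin infinitely many variables to the base and then set almost all of them to zero.

\subsection{Mapping stacks}

We illustrate how the axioms are checked on the stacks that motivated \cite{Wa}, now with a source that need not be algebraic. For algebraic sources see also \cite{HP}.

\begin{thm}[Theorem \ref{mapping}]
Let $K/\Qp$ be a complete field, separable as a Banach space. Let $\cX$ be a proper rigid space over $K$, and let $\cY=[Z/\GL_n]$ with $Z$ quasi-affine of finite type over $K$. Then $\underline{\Map}(\cX,\cY^{\an})$ is an Artin Gelfand stack. In particular, so is $\mathrm{Bun}_G(\cX)$ for every linear algebraic group $G$.
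\end{thm}

\section{Recollection on Gelfand rings and deformation theory}

Condensed objects are light, indexing is homological, and we work in a fixed universe. Unless stated otherwise, a ring is a connective commutative algebra in solid $\Qp$-modules. \emph{Static} means concentrated in degree $0$. An \emph{element} of a static module $M$ is an element of $M(*)$.

\subsection{Solid modules and Gelfand rings}

A \emph{lattice} is a solid $\Zp$-module $X\cong\prod_I\Zp$ with $I$ at most countable. We write $\Zp\langle X\rangle$ for the $p$-completion of $\bigoplus_k\Sym^kX$, and $\Zp\langle X\rangle_{\ge k}$ for its part of degree $\geq k$. We put
\[
X_m=p^{-m}X\subset X[1/p],\qquad \Qp\{X\}=\colim_m\Zp\langle X_m\rangle[1/p].
\]
We use the following standard facts; see \cite[\S3]{RR}, \cite[Appendix A]{Bo} and \cite[Lemma 2.4.7]{RC}.
\begin{itemize}
\item[(S1)] Lattices are compact projective generators of the abelian category of solid $\Zp$-modules. In particular, products are exact.
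\item[(S2)] Connective derived $p$-complete modules are stable under tensor products, and static ones are stable under cokernels. Thus $\Zp\langle X\oplus Y\rangle=\Zp\langle X\rangle\otimes\Zp\langle Y\rangle$, and $\Zp\langle X\rangle\otimes Y$ is $p$-complete and torsion free.
\item[(S3)] Banach spaces over $\Qp$ are flat, and their solid tensor product is the completed one.
\item[(S4)] The algebra $\Zp\langle X\rangle[1/p]$ is idempotent over $\Sym(X)[1/p]$. So a map from $X$ to a ring has at most one extension to $\Zp\langle X\rangle$.
\end{itemize}

A ring $A$ is \emph{bounded} if every map $X\to A$ from a lattice extends to $\Zp\langle p^cX\rangle$ for some $c$. The maps that extend to $\Qp\{X\}$ are those that land in an ideal $\mathrm{Nil}^\dagger(A)$; they are called \emph{$\dagger$-nilpotent}. As in \cite{Wa}, a \emph{Gelfand ring} is a bounded ring whose uniform completion $A^u$ is a separable Banach algebra. We write $\GSpec A$ for the functor it corepresents, and $\cM(A)$ for the Berkovich spectrum of $A^u$. A \emph{geometric point} is a point with values in an algebraically closed complete field that is separable as a Banach space. We need these facts from \cite[\S2.2 and \S3]{ABLRS}.
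\begin{itemize}
\item[(G1)] Separable Banach algebras are Gelfand. Gelfand rings are stable under tensor products, quotients and countable filtered colimits. Being Gelfand depends only on $\pi_0$ and is insensitive to nilpotent thickenings.
\item[(G2)] Norms can be computed in $A^u$: a map $X\to A$ of spectral norm $<1$ in $A^u$ extends to $\Zp\langle X\rangle$.
\item[(G3)] The space $\cM(A)$ is compact and metrizable, and $\cM$ turns filtered colimits into limits. An element without zeros on $\cM(A)$ is a unit. Every point has a basis of rational neighbourhoods. A rational subset $\cV$ has an overconvergent localization $A_{\cV}$. This is an idempotent $A$-algebra, and a map $A\to A'$ of Gelfand rings factors through it exactly when $\cM(A')$ maps into $\cV$.
\item[(G4)] Gelfand rings are Fredholm: every dualizable $A$-module comes from a perfect $A(*)$-module.
\end{itemize}

\subsection{Thickenings}

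In this subsection and in Section \ref{sec-conv}, tensor products of static objects are underived. A \emph{thickening} of $L$ is a static Gelfand ring $A$ with a surjection $A\to L$ whose kernel $\m_A$ is $\dagger$-nilpotent.

By (G2) and the definition of $A^u$, a static ring $A$ surjecting onto $L$ is a thickening if and only if every map $X\to A$ whose image in $L$ lies in $p\cO_L$ extends to $\Zp\langle X\rangle$. Such extensions are unique. Hence the rings $A\times_CB$ and $\prod_LA_i$ of Definition \ref{exact} are thickenings.

Let $\Lambda$ be a thickening of $L$, and let $\mathrm{Th}_\Lambda$ be the category of $\Lambda$-algebras that are thickenings of $L$. For $A\in\mathrm{Th}_\Lambda$ put $\n_A=\m_A^2+\m_\Lambda A$. Then
\[
A/\n_A=L\oplus\m_A/\n_A .
\]
For a lattice $X$, the ring $S=\Lambda\{X\}=\Lambda\otimes\Qp\{X\}$ lies in $\mathrm{Th}_\Lambda$, and $\Hom_\Lambda(S,A)=\Hom(X,\m_A)$. The map $\Sym^kX\otimes\Zp\langle X\rangle\to\Zp\langle X\rangle_{\ge k}$ is surjective, as one checks modulo $p$. So we have surjections
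\begin{equation}\label{ideals}
\m_\Lambda\oplus\bigl(\Lambda\otimes\Qp\{X\}_{\ge1}\bigr)\twoheadrightarrow\m_S,\qquad
\bigl(\m_\Lambda\otimes(\Zp\oplus X)\bigr)\oplus\bigl(\Lambda\otimes\Qp\{X\}_{\ge2}\bigr)\twoheadrightarrow\n_S,
\end{equation}
and $\m_S/\n_S=L\otimes X$.

We call $S/J$ \emph{compactly presented} if $J$ is generated by the image of a map from a lattice to $\m_S$. Every $A\in\mathrm{Th}_\Lambda$ is a filtered colimit of such objects: take finitely many maps from lattices to $\m_A$ as generators, and finitely many lattices of relations.

If $A$ is a Gelfand ring and $z\colon A\to L$ is surjective on $\pi_0$, we define the \emph{stalk} $A_z=\colim\pi_0A_{\cV}$, where $\cV$ runs over the rational neighbourhoods of $z$. Its spectrum is one point, so it is a thickening of $L$ by (G2). Comparing universal properties shows that the stalk of $A\langle t_1,\dots,t_n\rangle$ at $(z,0)$ is $A_z\{t_1,\dots,t_n\}$.

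\begin{cons}\label{param}
Let $A\to L$ be a geometric point of a Gelfand ring. Choose a dense sequence $(z_i)$ in $p\cO_L$. Let $\Qp\langle Z_1,Z_2,\dots\rangle$ be the completion of the polynomial ring for the Gauss norm, and put
\[
A^\infty=A\otimes\Qp\langle Z_1,Z_2,\dots\rangle,\qquad z\colon A^\infty\to L,\quad Z_i\mapsto z_i .
\]
Then $z$ is surjective on $\pi_0$, so $A^\infty_z$ is a thickening of $L$. Let $z^{(N)}$ be the point $(z_1,\dots,z_N,0,0,\dots)$. The points $z^{(N)}$ and $z^{(\infty)}=z$ assemble into a map
\[
A^\infty\to C(\mathbb N\cup\{\infty\},L).
\]
In particular $z^{(N)}$ converges to $z$ in $\cM(A^\infty)$.
\end{cons}

\subsection{Admissible functors and Artin stacks}

We use square-zero extensions and cotangent complexes as in \cite[\S7.4]{HA}, which applies to solid rings. By \cite[Theorem 7.4.3.12]{HA}, if $A\to B$ has $k$-connective cofibre $C$, then $B\otimes_AC\to\LL_{B/A}$ has $2k$-connective fibre. In particular $\LL_{B/A}$ is $k$-connective.

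A \emph{finite cell module} over $A$ is a module built by attaching finitely many cells $A[i]$. A module is \emph{almost perfect} if, for every $k$, it receives a map with $k$-connective cofibre from a finite cell module.

\begin{defn}\label{admissible}
A functor $F$ from Gelfand $\Lambda$-algebras to anima is \emph{admissible} if:
\begin{itemize}
\item[(A1)] there is an $n$ such that $F(A)$ is $n$-truncated for all static $A$;
\item[(A2)] $F(A)=\colim F(A_j)$ whenever a Gelfand ring $A$ is a filtered colimit of static Gelfand rings $A_j$;
\item[(A3)] $F(A)=\lim F(\tau_{\le k}A)$, and $F$ preserves fibre products of maps that are surjective on $\pi_0$ with nilpotent kernel;
\item[(A4)] for $\xi\in F(A)$, the functor $M\mapsto F(A\oplus M)\times_{F(A)}\{\xi\}$ on connective solid $A$-modules is corepresented by an almost perfect module $\xi^*\LL_F$, compatibly with base change.
\end{itemize}
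A map of admissible functors is \emph{smooth} if its relative cotangent complex is perfect of Tor-amplitude $\le0$.
\end{defn}

Admissibility and $\dagger$-exactness are both stable under fibre products and under base change $\Lambda\to A$. So they pass to the functors $\Isom(y,y')$ on $A$-algebras, for $y,y'\in F(A)$.

Let $R=\Lambda\langle t_1,\dots,t_n\rangle_{\cV}$ be a rational localization. Let $B$ be an $R$-algebra such that $\pi_0B=\pi_0R/(g_1,\dots,g_r)$ and $\LL_{B/\Lambda}$ is almost perfect. Let $\Omega\subset\cM(\Lambda\langle t\rangle)$ be an open set contained in $\cV\cap\{|t_i|<1\text{ for all }i\}$. We call the open subfunctor $U\subset\GSpec B$ lying over $\Omega$ a \emph{chart}.

For static $A$, the set $U(A)$ consists of the $t\in A(*)^n$ that send $\cM(A)$ into $\Omega$ and satisfy $g(t)=0$. So (A2) holds by (G2), (G3) and compactness. The other axioms follow from corepresentability. Thus charts are admissible and $\dagger$-exact.

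\begin{defn}
Let $F$ be admissible. A \emph{smooth atlas} is a family of smooth maps from charts to $F$ such that every geometric point of $F$ lifts to one of them after a field extension. We call $F$ \emph{$(-2)$-Artin} if $F=\GSpec B$ with $\pi_0\Lambda\xrightarrow{\sim}\pi_0B$. We call it \emph{$n$-Artin} if it has a smooth atlas and all $\Isom(y,y')$ are $(n-1)$-Artin. It is an \emph{Artin stack} if it is $n$-Artin for some $n$.
\end{defn}

This uses a weak notion of surjectivity, which holds for every $!$-surjection. We will obtain a strong one. A functor over $A$ \emph{has sections \'etale locally around} $a\in\cM(A)$ if there are a rational neighbourhood $\cV$ of $a$, a finite \'etale cover $A_{\cV}\to A'$, and rational subsets whose interiors cover $\cM(A')$, over each of which the functor has a section. Finite \'etale covers and open covers are $!$-covers.

\begin{rem}
Smoothness has its usual meaning. For a smooth chart, $\LL_{B/R}[-1]$ is locally finite free, and its $\pi_0$ is the conormal module of $\pi_0R\to\pi_0B$. Lift a basis to $f_1,\dots,f_c\in\pi_0R$. By Nakayama's lemma, the map from the derived quotient $R/\!/(f_1,\dots,f_c)$ to $B$ is locally an isomorphism on $\pi_0$. Its cotangent complex vanishes, so it is locally an isomorphism. Thus a smooth chart is locally cut out of a polydisc by equations with independent differentials.
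\end{rem}

\section{Convergence of versal deformations}\label{sec-conv}

In this section $\Lambda$ is a thickening of an algebraically closed field $L$.

\subsection{An invariant submanifold}

The next proposition contains the analysis in our argument. Geometrically, $\phi$ is a self-map of an infinite-dimensional germ, $f$ is a system of equations that $\phi$ transforms by the matrix $\mu$, and $\sigma$ is restriction to an invariant submanifold.

\begin{prop}\label{dyn}
Let $X=T\oplus V$ and $Y=O\oplus W$ be sums of lattices, with projectors $e_T$ and $e_O$ onto the first summands. Put $S=\Lambda\{X\}$ and $R=\Lambda\{T\}$. Let $\phi$ be a $\Lambda$-algebra endomorphism of $S$, let $f\colon S\otimes Y\to S$ be $S$-linear, and let $\mu\colon Y\to S\otimes Y$ be a map. Assume that
\[
\phi|_X\equiv e_T \pmod{\n_S},\qquad \mu\equiv e_O\pmod{\m_S},\qquad \phi\circ f|_Y=f\circ\mu .
\]
Then there is an $R$-algebra map $\sigma\colon S\to R$ such that $\sigma f(Y)$ lies in the ideal generated by $\sigma f(O)$.
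\end{prop}

\begin{proof}
\emph{Step 1: an integral model.} By \eqref{ideals} and (S1), there are an integer $m_0\ge0$, lattices $Q_1\to\m_\Lambda$ and $Q_2\to\Lambda$, and lifts
\begin{align*}
\phi-e_T&\colon X\to \bigl(Q_1\otimes(\Zp\oplus X)\bigr)\oplus\bigl(Q_2\otimes\Zp\langle X_{m_0}\rangle_{\ge2}\bigr),\\
\mu-e_O&\colon Y\to\bigl(Q_1\oplus (Q_2\otimes\Zp\langle X_{m_0}\rangle_{\ge1})\bigr)\otimes Y .
\end{align*}
Choose $c\ge0$ such that $p^cQ_2$ maps into $p\cO_L$. For $m\ge2m_0+c+1$ put
\[
\Lambda^+=\Zp\langle p^{-m-1}Q_1\oplus p^cQ_2\rangle,\qquad S^+=\Lambda^+\otimes\Zp\langle X_m\rangle,\qquad R^+=\Lambda^+\otimes\Zp\langle T_m\rangle,
\]
and $N^+=S^+\otimes Y$. These are $p$-complete and torsion free, and we have a map $\Lambda^+\to\Lambda$.

Since $\Zp\langle X_{m_0}\rangle_{\ge k}\subset p^{k(m-m_0)}\Zp\langle X_m\rangle$, the chosen lifts satisfy
\[
(\phi-e_T)(X_m)\subset pS^++p^{m-2m_0-c}S^+=pS^+,\qquad(\mu-e_O)(Y)\subset pN^+ .
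\]
They therefore define a $\Lambda^+$-algebra endomorphism $\phi^+$ of $S^+$ and a $\phi^+$-semilinear endomorphism $\mu^+$ of $N^+$. Modulo $p$, these are idempotents with images $R^+/p$ and $(R^+\otimes O)/p$.

Put $S_m=\Lambda\otimes\Zp\langle X_m\rangle=\Lambda\otimes_{\Lambda^+}S^+$, and define $R_m$ in the same way. By (S4), the endomorphisms of the rings $S_m$ induced by $\phi^+$ are compatible as $m$ varies, and their colimit is $\phi$. Since $Y$ is compact, we can fix $m$ so large that $f|_Y$ lifts to $S_m$ and the identity $\phi f=f\mu$ holds in $S_m$.

\emph{Step 2: inverting $\phi^+$.} Form the $p$-completed colimits
\[
S_\infty=\colim\bigl(S^+\xrightarrow{\phi^+}S^+\xrightarrow{\phi^+}\cdots\bigr)^\wedge_p,\qquad
N_\infty=\colim\bigl(N^+\xrightarrow{\mu^+}N^+\xrightarrow{\mu^+}\cdots\bigr)^\wedge_p .
\]
The inclusions into the first terms give maps $R^+\to S_\infty$ and $R^+\otimes O\to N_\infty$. These are isomorphisms modulo $p$ by Step 1, hence isomorphisms. We obtain an $R^+$-algebra map $\sigma^+\colon S^+\to S_\infty\cong R^+$. Moreover $\phi^+$ induces a $\Lambda^+$-algebra \emph{automorphism} $\psi$ of $S_\infty\cong R^+$, with $\sigma^+\phi^+=\psi\sigma^+$.

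Let $\epsilon\colon S^+\to\cO_L$ be the map that kills $X_m$ and extends $\Lambda^+\to\cO_L$. It kills $Q_1$, so $\epsilon\phi^+=\epsilon$. Hence $\epsilon$ factors through $S_\infty$, which means that $\epsilon=\epsilon|_{R^+}\circ\sigma^+$. The base change $S_m\to R_m\to R$ of $\sigma^+$ thus sends $X$ into $\m_R$. So it extends to an $R$-algebra map $\sigma\colon S\to R$.

\emph{Step 3: the equations.} The composite $h\colon N^+\xrightarrow{f}S_m\to R_m$ is $\sigma^+$-semilinear and satisfies $h\mu^+=\psi h$. We want to extend $h$ to $N_\infty$, but its target is not $p$-complete.

Write the $\Lambda^+$-module $\Lambda$ as a filtered colimit of cokernels $D_j$ of maps $\Lambda^+\otimes Q'\to\Lambda^+\otimes Q$, with $Q,Q'$ lattices. Then $R_m=\colim E_j$, where $E_j=D_j\otimes_{\Lambda^+}R^+$. Each $E_j$ is derived $p$-complete by (S2), and $\psi$ acts invertibly on it. By compactness of $Y$, for large $j$ the map $h$ lifts to a $\sigma^+$-semilinear map $h_j\colon N^+\to E_j$ such that $h_j\mu^+=\psi h_j$ on $Y$. By semilinearity this identity holds on all of $N^+$.

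The maps $\psi^{-k}h_j$, for $k\ge0$, define a map $\colim_{\mu^+}N^+\to E_j$. It extends to the completion $N_\infty$. As $R^+\otimes O\to N_\infty$ is an isomorphism, we get $h_j(N^+)=h_j(R^+\otimes O)$. Mapping to $R$ proves the proposition.
\end{proof}

\subsection{Construction of the versal family}

Let $F$ be admissible over $\Lambda$ and let $x\in F(L)$. Put $F_x(A)=F(A)\times_{F(L)}\{x\}$ and $H_i=\pi_i(x^*\LL_F)$. The $H_i$ are finite-dimensional over $L$. Let $n=\dim H_0$ and $r=\dim H_1$.

\begin{thm}\label{local}
If $F$ is $\dagger$-exact, there are a thickening $C=\Lambda\{t_1,\dots,t_n\}/(g_1,\dots,g_r)$ and a point $\eta\in F_x(C)$ such that $\pi_1(\LL_{C/F}\otimes_CL)=0$. In particular, if $r=0$ then $F_x(\Lambda)$ is nonempty.
\end{thm}

A \emph{deformation} is a pair $(A,\xi)$ with $A\in\mathrm{Th}_\Lambda$ and $\xi\in\pi_0F_x(A)$. Maps of deformations are algebra maps that preserve these classes. We recall two invariants.

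For a static solid $L$-module $N$ we have $\pi_0F_x(L\oplus N)=\Hom_L(H_0,N)$. The image of $\xi$ over $A/\n_A$ is therefore the same as a map
\[
\kappa_\xi\colon H_0\to\m_A/\n_A=\pi_0(\LL_{A/\Lambda}\otimes_AL),
\]
the Kodaira--Spencer map. If $A=S/J$ with $S\in\mathrm{Th}_\Lambda$, there is also the obstruction map
\[
\ob_\xi\colon H_1\to\pi_1(\LL_{A/S}\otimes_AL)=J/\m_SJ .
\]
It is natural in $(S,J,\xi)$. For an ideal $\m_SJ\subset J'\subset J$ we have $S/J'=A\times_{L\oplus(J/J')[1]}L$. By (A3) and (A4), $\xi$ lifts to $S/J'$ if and only if $H_1\to J/J'$ is zero.

\begin{proof}[Proof of Theorem \ref{local}]
\emph{Step 1: a deformation that induces all others.} By (A2), every deformation receives a map from a compactly presented one. The compactly presented deformations form a set up to isomorphism. By (E2), their product over $L$ carries a deformation that maps to each of them. Applying (A2) once more, we find a compactly presented deformation $(B,\xi)$ that maps to \emph{every} deformation. Write $B=S/J$ with $S=\Lambda\{V\}$ and $J$ generated by a lattice.

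\emph{Step 2: a self-map.} Choose elements $o_1,\dots,o_r$ of $J$ that lift the images under $\ob_\xi$ of a basis of $H_1$. Then $\xi$ lifts to a deformation $\xi'$ over
\[
B'=S/\bigl(\m_SJ+(o_1,\dots,o_r)\bigr).
\]
Let $D=L\oplus H_0$, with the deformation $\theta$ for which $\kappa_\theta=\mathrm{id}$. The map $D\to B'/\n_{B'}$ given by $\kappa_{\xi'}$ carries $\theta$ to the image of $\xi'$. By (E1), the deformations $\xi'$ and $\theta$ glue over $B'\times_{B'/\n_{B'}}D$. Step 1 now gives maps
\[
\rho\colon(B,\xi)\to(B',\xi'),\qquad q\colon(B,\xi)\to(D,\theta)
\]
that agree in $B'/\n_{B'}$.

Write $q\colon L\otimes V\to H_0$ also for the linear part of $S\to B\to D$. Lift $\kappa_{\xi'}$ to $\kappa\colon H_0\to L\otimes V$. Then $\kappa$ lifts $\kappa_\xi$ as well, so $q\kappa=\kappa_\theta=\mathrm{id}$. The map
\[
\m_S\to\m_{B'}\times_{\m_{B'}/\n_{B'}}(L\otimes V)
\]
is surjective, and $V$ is projective. Hence $\rho$ lifts to an endomorphism $\phi$ of $S$ whose linear part is the projector $\kappa q$. It satisfies
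\begin{equation}\label{phiJ}
\phi(J)\subset\m_SJ+(o_1,\dots,o_r),\qquad\phi(o_j)\equiv o_j\pmod{\m_SJ}.
\end{equation}
The inclusion holds because $\phi$ lifts $\rho$. The congruence is the naturality of $\ob_\xi$, since the endomorphism of $B$ induced by $\phi$ preserves $\xi$.

\emph{Step 3: normal form.} Let $T=\Zp^n$ and identify $H_0$ with $L\otimes T$. Replace $S$ by $\Lambda\{T\oplus V\}$, add $T$ to the generators of $J$, and set $\phi(T)=0$. This does not change $B$. The $o_j$ still represent $\ob_\xi$, and \eqref{phiJ} still holds.

Lift $\kappa$ and $q$ to $\Lambda$-linear maps between $\Lambda\otimes T$ and $\Lambda\otimes V$. The matrix $q\kappa$ is invertible, so we may adjust $q$ to have $q\kappa=1$. Then
\[
u(t,v)=(qv,\ \kappa t+v-\kappa qv)
\]
is an involution of $\Lambda\otimes(T\oplus V)$. It conjugates $0\oplus\kappa q$ to $e_T$, and $u(0,\kappa t)=(t,0)$. Change coordinates on $S$ by $u$. Now the linear part of $\phi$ is $e_T$, and $\kappa_\xi$ is induced by the inclusion of $L\otimes T$.

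Let $w\colon W\to J$ be a lattice of generators. By \eqref{phiJ} and projectivity there are maps $c_j\colon W\to S$ with $\phi w\equiv\sum c_jo_j$ modulo $\m_SJ$. Put $w'=w-\sum c_jo_j$. Since $\phi c_j\equiv c_j$ modulo $\m_S$, we get $\phi w'\equiv0$ modulo $\m_SJ$.

Let $O=\Zp^r$ and $Y=O\oplus W$, and let $f=(o,w')\colon S\otimes Y\to S$. Then $f$ has image $J$ and maps $\m_S\otimes Y$ onto $\m_SJ$. We have shown that $\phi f-fe_O$ sends $Y$ into $\m_SJ$. By projectivity, $\phi f|_Y=f\mu$ for some $\mu\equiv e_O$ modulo $\m_S$.

\emph{Step 4: restriction.} Proposition \ref{dyn} gives a retraction $\sigma\colon S\to R=\Lambda\{T\}$ such that the ideal $I=\sigma(J)$ is generated by the elements $g_j=\sigma(o_j)$. Put $C=R/I$ and $\eta=\sigma_*\xi$. By naturality, $\ob_\eta\colon H_1\to I/\m_RI$ is surjective. Consider the exact sequence
\[
0\to\pi_1(\LL_{C/\Lambda}\otimes_CL)\to I/\m_RI\to L\otimes T\to\pi_0(\LL_{C/\Lambda}\otimes_CL)\to0 .
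\]
The map $\ob_\eta$ factors through the first term. So $H_1$ surjects onto that term, and the middle arrow is zero. Since $\sigma$ is the identity on $T$, it follows that $\kappa_\eta\colon H_0\to\pi_0(\LL_{C/\Lambda}\otimes_CL)$ is bijective. The long exact sequence for $\eta^*\LL_F\to\LL_{C/\Lambda}\to\LL_{C/F}$ now gives $\pi_1(\LL_{C/F}\otimes_CL)=0$.

If $r=0$, setting $t=0$ gives a point of $F_x(\Lambda)$.
\end{proof}

\section{Smooth atlases}

The base $\Lambda$ is now any Gelfand ring.

\subsection{Sections of smooth functors}

\begin{prop}\label{sections}
Let $G$ be admissible, $\dagger$-exact and smooth over a Gelfand ring $A$.
\begin{enumerate}
\item If $A\to A''$ is a surjection of thickenings of an algebraically closed field $L$, then $\pi_0G(A)\to\pi_0G(A'')$ is surjective.
\item If $a\in\cM(A)$ is the image of a geometric point of $G$, then $G$ has sections \'etale locally around $a$.
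\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $y\in G(A'')$, with image $x\in G(L)$. Here $r=0$, so Theorem \ref{local} gives $\eta\in G_x(A\{t\})$. By (A2), it comes from some $A\langle t/p^m\rangle$. We obtain a map $\mathbb D\to G$ from an open polydisc over $A$, with $\pi_1(\LL_{\mathbb D/G}\otimes L)=0$ at the origin.

The functor $\mathbb D\times_{G,y}\GSpec A''$ is admissible and $\dagger$-exact over $A''$. The origin gives an $L$-point of it at which $r=0$. By Theorem \ref{local}, it has a section through that point. So $y$ is the image of a tuple of elements of $\m_{A''}$. Lift this tuple to $\m_A$.

(2) Apply Construction \ref{param} to the given point $A\to L$. By (1), $G$ has a point over $A^\infty_z$. By (A2), it has one over $\pi_0A^\infty_{\cV}$ for a rational neighbourhood $\cV$ of $z$. By smoothness and (A3), this point lifts through the Postnikov tower to $A^\infty_{\cV}$.

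For large $N$, the point $z^{(N)}$ lies in the interior of $\cV$. Set $Z_i=0$ for $i>N$. We obtain a map $\Omega\to G$, where $\Omega$ is open in the open unit $N$-polydisc over $A$ and has nonempty fibre over $a$.

Let $k\subset\mathcal H(a)$ be the fraction field of the image of $A(*)$; it is dense in the completed residue field $\mathcal H(a)$. Rigid points are dense in a polydisc, and $\bar k$ is dense in the algebraic closure of $\mathcal H(a)$. So the fibre of $\Omega$ has a point whose coordinates are roots of a monic separable polynomial $P\in k[T]$. After localizing around $a$, we can lift $P$ to a monic polynomial over $A$ with invertible discriminant. Its splitting algebra $A'$ is a finite \'etale cover of $A$.

At each point of $\cM(A')$ above $a$, some $N$-tuple of roots of $P$ lies in $\Omega$. For a fixed tuple this is an open condition. By compactness, the resulting open sets cover the preimage of a neighbourhood of $a$. Over each of them $\Omega$, and hence $G$, has a section.
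\end{proof}

\subsection{The derived structure on a chart}

The next lemma adapts Lurie's refinement of approximate charts \cite{Lu}. We give the proof because our rings are solid and need not be noetherian.

\begin{lemma}\label{derive}
Let $F$ be admissible over $\Lambda$, let $R$ be a rational localization of $\Lambda\langle t_1,\dots,t_n\rangle$, and let $B=\pi_0R/(g_1,\dots,g_r)$. Let $\xi\in F(B)$.
\begin{enumerate}
\item Suppose that $\pi_1(\LL_{B/F}\otimes_BL)=0$ at a geometric point $b\colon B\to L$. After localizing $R$ at a rational neighbourhood of $b$, the truncation $\tau_{\le1}\LL_{B/F}$ is a finite cell module with cells in degrees $\le0$.
\item Suppose that $Q=\tau_{\le1}\LL_{B/F}$ is such a cell module. Then $\xi$ extends to an $R$-algebra $\tilde B$ with $\pi_0\tilde B=B$, such that $\LL_{\tilde B/F}$ is a finite cell module with the same cells as $Q$.
\end{enumerate}
\end{lemma}

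\begin{proof}
(1) Put $E=\LL_{B/F}$. Localizing replaces $B$ by $B_1=\pi_0(B\otimes_RR_{\cV})$. The complex $\LL_{B_1/B}$ is $2$-connective, so $E\otimes_BB_1\to\LL_{B_1/F}$ has $2$-connective cofibre.

The cotangent complex of $R/\!/(g_1,\dots,g_r)$ gives a map $Q_1\to\LL_{B/\Lambda}$ with $2$-connective cofibre, where $Q_1$ is a finite cell module in degrees $0$ and $1$. Choose a finite cell module $Q_2$ in degrees $\le0$ and a map $Q_2\to\xi^*\LL_F$ with $1$-connective cofibre. Then $Q_2\to\LL_{B/\Lambda}$ lifts to $Q_1$. The cofibre $Q'$ of $Q_2\to Q_1$ maps to $E$ with $2$-connective cofibre.

As $B$ is static, $Q'$ is a complex of finite free modules in degrees $\le1$. After localizing we may assume that its differentials vanish at $b$. Let $Q\subset Q'$ be the subcomplex in degrees $\le0$, and let $C$ be the cofibre of $Q\to E$. Then $C$ is $1$-connective and $\pi_1C=B^s/N$ for some submodule $N$. We have $\pi_1(C\otimes L)=0$, because $\pi_1(E\otimes L)=0$ and $\pi_0(Q\otimes L)=\pi_0(E\otimes L)$.

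A map $N\to L$ that vanishes on $N(*)$ is zero, since $L$ is Hausdorff. Therefore the image of $N(*)$ spans $L^s$. After a further localization, a determinant of elements of $N(*)$ becomes a unit, and $C$ becomes $2$-connective. The map $C\to Q[1]$ is then null, because $Q[1]$ is $1$-truncated. So $E=Q\oplus C$ and $\tau_{\le1}E=Q$.

(2) We construct a tower $B=B_0\leftarrow B_1\leftarrow\cdots$ and compatible points $\xi_k\in F(B_k)$, such that $E_k=\LL_{B_k/F}\otimes_{B_k}B$ satisfies $\tau_{\le k+1}E_k=Q$.

Suppose $B_k$ is given. The map $E_k\to Q$ splits, since $Q$ has cells in degrees $\le0$. Put $N=\pi_{k+2}E_k$. The splitting gives a map
\[
\lambda\colon\LL_{B_k/F}\to E_k\to N[k+2].
\]
By (A3) and (A4), $\lambda$ defines a square-zero extension $B_{k+1}\to B_k$ by $N[k+1]$, together with a lift $\xi_{k+1}$. Moreover $\lambda$ factors through the canonical map $\LL_{B_k/B_{k+1}}\to N[k+2]$.

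By the connectivity estimate, this canonical map has $(2k+4)$-connective fibre. The map $N\otimes_{B_k}B\to N$ has $2$-connective fibre. So $\LL_{B_k/B_{k+1}}\otimes_{B_k}B\to N[k+2]$ has $(k+4)$-connective fibre. The fibre sequence
\[
E_{k+1}\to E_k\to\LL_{B_k/B_{k+1}}\otimes_{B_k}B
\]
now shows that $\tau_{\le k+2}E_{k+1}=Q$.

Let $\tilde B=\lim B_k$, so that $B_k=\tau_{\le k}\tilde B$. By (A3), the $\xi_k$ define a point of $F(\tilde B)$. The map $R\to B$ lifts to $\tilde B$ because $\LL_{R/\Lambda}$ is finite free. The map $\LL_{\tilde B/F}\otimes_{\tilde B}B\to E_k$ has $(k+2)$-connective cofibre for every $k$. Hence $\LL_{\tilde B/F}\otimes_{\tilde B}B\simeq Q$.

Finally, base change to $B$ does not change the lowest homotopy group of a bounded below $\tilde B$-module. So we can lift the cells of $Q$ to $\LL_{\tilde B/F}$ one at a time, starting in the lowest degree, and the last cofibre is zero.
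\end{proof}

\subsection{Proof of the criterion}

\begin{thm}\label{main}
Let $F$ be admissible over a Gelfand ring $\Lambda$. Then $F$ is an Artin stack if and only if it is $\dagger$-exact. In that case, let $(U_i\to F)$ be any smooth atlas and let $y\in F(A)$. Around each point of $\cM(A)$, some $U_i\times_F\GSpec A$ has sections \'etale locally.
\end{thm}

\begin{proof}
Assume first that $F$ is $\dagger$-exact, and let $x\in F(L)$ be a geometric point.

\emph{Step 1: a chart over a larger base.} Apply Construction \ref{param} to $\Lambda\to L$, and let $F^\infty$ be the base change of $F$ to $\Lambda^\infty$. Theorem \ref{local}, applied over $\Lambda^\infty_z$, gives a deformation $\eta$ of $x$ over $C=\Lambda^\infty_z\{t\}/(g_1,\dots,g_r)$.

The ring $C$ is the filtered colimit of the rings $B=\pi_0R/(g_1,\dots,g_r)$, where $R$ runs over the localizations of $\Lambda^\infty\langle t\rangle$ at small rational neighbourhoods of $(z,0)$. By (A2), $\eta$ is defined over one such $B$. The complexes $\LL_{C/B}$ and $\LL_{\Lambda^\infty_z/\Lambda^\infty}$ are $2$-connective. The second fact gives $\pi_1(\LL_{C/F^\infty}\otimes L)=0$.

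This group is the colimit of the groups $\pi_1(\LL_{B/F^\infty}\otimes L)$, and the transition maps are surjective by $2$-connectivity. Each term is a quotient of a finite-dimensional $L$-vector space, as the complex $Q'$ in the proof of Lemma \ref{derive} shows. So $\pi_1(\LL_{B/F^\infty}\otimes L)=0$ for a small enough neighbourhood.

Apply Lemma \ref{derive}. The resulting complex $\LL_{\tilde B/\Lambda^\infty}$ is almost perfect by (A4). Thus an open neighbourhood of $(z,0)$ in $\GSpec\tilde B$ is a chart $U$ over $\Lambda^\infty$. The map $U\to F^\infty$ is smooth, and the $L$-point $(x,z)$ lifts to $U$.

\emph{Step 2: removing the extra variables.} Let $\mathcal C=C(\mathbb N\cup\{\infty\},L)$. The constant family $x$ and the map $\Lambda^\infty\to\mathcal C$ define a point of $F^\infty(\mathcal C)$. The functor
\[
G=U\times_{F^\infty}\GSpec\mathcal C
\]
is admissible, $\dagger$-exact and smooth over $\mathcal C$, and it has an $L$-point over $\infty$. The ring $\colim_NC(\{N,N+1,\dots,\infty\},L)$ is a thickening of $L$. By Proposition \ref{sections}(1) and (A2), $G$ has an $L$-point over some finite $N$. In other words, $(x,z^{(N)})$ lifts to $U$.

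Let $\mathbb D^N$ be the open unit polydisc over $\Lambda$. Map it to $\GSpec\Lambda^\infty$ by setting $Z_i=0$ for $i>N$, and let $U_N$ be the pullback of $U$. Then $U_N$ is a chart over $\Lambda$, with coordinates $Z_1,\dots,Z_N,t_1,\dots,t_n$. The composite
\[
U_N\to F\times\mathbb D^N\to F
\]
is smooth, and $x$ lifts to $U_N$. Letting $x$ vary, we obtain a smooth atlas.

For any smooth atlas, the functors $U_i\times_F\GSpec A$ are admissible, $\dagger$-exact and smooth over $A$. So the last assertion of the theorem follows from Proposition \ref{sections}(2).

\emph{Step 3: the diagonal.} Suppose that $F$ is $n$-truncated on static rings. We show by induction that it is $n$-Artin. If $n\ge-1$, the functors $\Isom(y,y')$ are admissible, $\dagger$-exact and $(n-1)$-truncated on static rings. They are $(n-1)$-Artin by induction, and Step 2 provides the atlas.

Let $n=-2$, put $B=\pi_0\Lambda$, and let $\xi$ be the unique point of $F(B)$. The anima $\Map(\xi^*\LL_F,N)$ is contractible for every static $N$. Hence $\xi^*\LL_F$ is $1$-connective and $\LL_{B/F}$ is $2$-connective. Lemma \ref{derive}(2), with $Q=0$, gives a map $\GSpec\tilde B\to F$ with vanishing cotangent complex. It is an equivalence on static rings. By (A3) and induction on the Postnikov tower, it is an equivalence on all Gelfand rings.

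\emph{Step 4: the converse.} Let $F$ be $n$-Artin. If $n=-2$, there is nothing to prove. Otherwise we may assume by induction that all $\Isom(y,y')$ are $\dagger$-exact. This says that the comparison maps in (E1) and (E2) induce equivalences on path spaces. It remains to show that they are surjective on $\pi_0$.

Let $U\to F$ belong to an atlas, and let $y\in F(A)$. The functor $U\times_F\GSpec A$ maps to the $\dagger$-exact functor $U_A$, and its fibres are $\Isom$ functors. It is therefore $\dagger$-exact, so Proposition \ref{sections} applies to it. By part (2), every geometric point $x\in F(L)$ lifts to a point $u\in U(L)$ of some chart, without extending $L$. By part (1), $U\to F$ has the lifting property for surjections of thickenings.

For (E2), lift each given $\xi_i\in F_x(A_i)$ to a point of $U(A_i)$ over $u$, and use (E2) for $U$. For (E1), take a point $(\xi_A,\xi_B,\alpha)$ of $F_x(A)\times_{F_x(C)}F_x(B)$. Lift $\xi_B$ to $U(B)$. Together with $\alpha$, its image in $U(C)$ gives a $C$-point of $U\times_{F,\xi_A}\GSpec A$. Lift this point to $A$. We obtain a point of $U(A)\times_{U(C)}U(B)=U(A\times_CB)$, whose image in $F(A\times_CB)$ is the required preimage.
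\end{proof}

\begin{rem}\label{versal}
Suppose that $\Lambda$ is a thickening of $L$. The argument of Step 1 then applies without the variables $Z_i$. It identifies the ring $C$ of Theorem \ref{local} with the stalk of a chart that is smooth over $F$. By Proposition \ref{sections}(1), the map $\Hom_\Lambda(C,-)\to F_x$ has the lifting property for all surjections in $\mathrm{Th}_\Lambda$. Thus $\eta$ is versal, even with respect to thickenings that are not nilpotent.
\end{rem}

\section{Failure of the formal criterion}

\subsection{A Gevrey neighbourhood of the origin}

Let $\mathbb A^1$ be the analytic affine line over $\Qp$, so that $\mathbb A^1(A)=\Map(\Qp[t],A)$.

\begin{thm}\label{counter}
There is a Gelfand stack $F\subset\mathbb A^1$ with $\LL_{F/\mathbb A^1}=0$ that commutes with filtered colimits and countable limits of Gelfand rings, and has no smooth atlas.
\end{thm}

Let $\mathcal S$ be the set of nondecreasing unbounded sequences $c=(c_n)_{n\ge0}$ of natural numbers. Write $c\preceq d$ if $c_n\le d_n$ for $n\gg0$. By a diagonal argument, every countable subset of $\mathcal S$ has a lower bound. For $c\in\mathcal S$ consider the Banach algebra
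\[
B_c=\Bigl\{\sum_n a_np^{-nc_n}t^n\ :\ a_n\in\Qp,\ a_n\to0\Bigr\}.
\]
If $c\preceq d$, then $B_c\subset B_d$. Put $c^{(k)}_n=kc_{kn}$ and $\Gamma_c=\colim_kB_{c^{(k)}}$.

\begin{lemma}\label{gevrey}
The $\Qp[t]$-algebra $\Gamma_c$ is idempotent. For every $c$ there is a $c'\preceq c$ such that $\Gamma_{c'}\to\Gamma_c$ factors through a compact object of $D(\Qp[t])$.
\end{lemma}

\begin{proof}
Let $d=c^{(3)}$. If $i+j=n-1$ and $n\ge3$, then $\max(i,j)\ge n/3$, so $id_i+jd_j\ge nc_n$. Hence the divided difference
\[
t^n\mapsto\sum_{i+j=n-1}t^is^j
\]
defines a bounded map $B_c\to B_d\otimes B_d$. The same holds with $(c^{(k)},c^{(3k)})$ in place of $(c,d)$. In the colimit, the operator $h(t,s)\mapsto(h(t,s)-h(s,s))/(t-s)$ shows that
\[
0\to\Gamma_c\otimes\Gamma_c\xrightarrow{\,t-s\,}\Gamma_c\otimes\Gamma_c\to\Gamma_c\to0
\]
is split exact. This proves idempotence.

Let $N_c=(\prod_n\Zp\cdot p^{-nc_n}t^n)[1/p]$. As a $\Qp[t]$-module it is the cofibre of an endomorphism of $\Qp[t]\otimes N_c$, so it is compact. We have $B_c\subset N_c\subset B_{c^{(2)}}$. Put $c'_n=\bigl\lfloor (c_{\lfloor\sqrt n\rfloor})^{1/2}\bigr\rfloor$. Then $c'^{(k)}\preceq c$ for all $k$, so $\Gamma_{c'}\subset B_c$.
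\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Define $F(A)=\colim_c\Map(\Gamma_c,A)$. By idempotence, this is a union of subfunctors of $\mathbb A^1$ with vanishing relative cotangent complex. The colimit is $\aleph_1$-filtered, so $F$ commutes with countable limits. Descent conditions are expressed by countable limits, so $F$ inherits them from the $\GSpec\Gamma_c$ and is a Gelfand stack.

Let $A=\colim A_j$ be a filtered colimit, and consider a map $\Gamma_c\to A$. For large $j$, the map $\Qp[t]\to A$ lifts to $A_j$. By Lemma \ref{gevrey}, after increasing $j$, this lift factors through $\Gamma_{c'}$ as a map of $\Qp[t]$-modules. Then $A_j$ is a retract of $A_j\otimes_{\Qp[t]}\Gamma_{c'}$. By idempotence, $A_j$ is a $\Gamma_{c'}$-algebra. Thus $F$ commutes with filtered colimits, and it is admissible.

Now let $L=\mathbb C_p$. The Banach algebras $A_c=L\otimes B_c$ are thickenings of $L$, and $t\in F(A_c)$ for every $c$. Suppose that $t\in F(\prod_LA_c)$. Then a single $B_d$ maps to all the $A_c$ by $t\mapsto t$. This is impossible, because the sequence $p^{-nd_n}t^n$ is unbounded in $A_c$ when $d_n-c_n\to\infty$.

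So (E2) fails, and $F$ is not an Artin stack by Theorem \ref{main}. Its $\Isom$ functors are those of $\mathbb A^1$, and these are $(-1)$-Artin. Therefore $F$ has no smooth atlas.
\end{proof}

\section{Geometricity of mapping stacks}

Let $K/\Qp$ be a complete field that is separable as a Banach space. Let $\cX$ be a proper rigid space over $K$. Let $\cY=[Z/\GL_n]$, with $Z$ quasi-affine of finite type over $K$. Such a stack has affine diagonal and the resolution property, and $BG$ is of this form for every linear algebraic group $G$ \cite{To}. Its analytification is the Gelfand stack $\cY^{\an}(A)=\cY(A(*))$; see \cite[\S5.2]{Wa}.

\subsection{The target}

\begin{lemma}\label{target}
On ordinary $K$-algebras, $\cY$ preserves fibre products $A\times_CB$ in which $A\to C$ is a henselian surjection. It also preserves products $\prod_CA_i$ of henselian surjections $A_i\to C$.
\end{lemma}

\begin{proof}
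The comparison functors are fully faithful because the diagonal is affine.

We claim that every map from an affine scheme to $\cY$ factors through a smooth map $U\to\cY$ with $U$ affine. Indeed, the associated vector bundle is the image of an idempotent matrix. So the map lifts to $\cY\times_{B\GL_n}\mathcal I$, where $\mathcal I$ is the smooth affine scheme of idempotent matrices of rank $n$ and of a suitable size. This fibre product is a quasi-affine scheme, smooth over $\cY$. By Jouanolou's trick it has a torsor under a vector bundle whose total space $U$ is affine. Maps from affine schemes lift to $U$.

The map $U\to\cY$ is smooth and affine. So it has the lifting property for henselian surjections \cite[Tag 0D49]{St}. Essential surjectivity now follows as in the last paragraph of the proof of Theorem \ref{main}.
\end{proof}

The lemma applies to the underlying rings of any surjection of static Gelfand rings with $\dagger$-nilpotent kernel. Such a surjection is henselian, because any finitely many elements of its kernel come from the maximal ideal of a henselian local ring $\Qp\{t_1,\dots,t_s\}$.

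\subsection{Verification of the criterion}

\begin{thm}\label{mapping}
The Gelfand stack $F=\underline{\Map}(\cX,\cY^{\an})$ is an Artin stack over $K$.
\end{thm}

\begin{proof}
Properness gives two finite affinoid covers of $\cX$, one relatively compact in the other \cite{Ki}. Interpolating between them, we find finite affinoid covers $(V_i^{(k)})_i$ for $k\ge0$, with $V_i^{(k+1)}\Subset V_i^{(k)}$. For a nonempty set $J$ of indices, put $R_J^{(k)}=\cO(\bigcap_{i\in J}V_i^{(k)})$. For every $k$, descent expresses $F$ as a finite limit:
\begin{equation}\label{cech}
F(A)=\lim_J\cY^{\an}\bigl(R_J^{(k)}\otimes_KA\bigr).
\end{equation}
As a Banach space of countable type, $R_J^{(k)}$ is the base change of a $\Qp$-Banach space, so it is flat over $K$. Hence $F$ inherits (A1)--(A3) from the algebraic stack $\cY$. Condition (E1) follows from Lemma \ref{target}.

The restriction maps $R_J^{(k)}\to R_J^{(k+1)}$ are completely continuous \cite{Ki}. They therefore have the form $v\mapsto\sum\ell_s(v)e_s$, with $(\ell_s)$ a bounded sequence of linear forms and $e_s\to0$. In other words, they are of trace class. For every solid $K$-module $M$ we get a natural factorization
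\begin{equation}\label{trace}
R_J^{(k)}\otimes_KM\to\underline{\Hom}_K\bigl(c_0(K),M\bigr)\to R_J^{(k+1)}\otimes_KM .
\end{equation}

\emph{Condition (E2).} Let $A=\prod_LA_i$. Let $\Pi_J^{(k)}$ be the product of the rings $R_J^{(k)}\otimes_KA_i$ over $R_J^{(k)}\otimes_KL$. The middle functor in \eqref{trace} commutes with products. Apply this to the modules $\m_{A_i}$. It shows that the natural map $R_J^{(k)}\otimes_KA\to\Pi_J^{(k)}$ becomes an isomorphism in the colimit over $k$. Both $\cY$ and finite limits commute with filtered colimits. By \eqref{cech} and Lemma \ref{target}, we get
\[
F(A)=\colim_k\lim_J\cY\bigl(\Pi_J^{(k)}(*)\bigr)=\colim_k\prod\nolimits_{F(L)}F(A_i)=\prod\nolimits_{F(L)}F(A_i).
\]

\emph{Condition (A4).} We use the finiteness argument of \cite{Ki}, in the form given in \cite{CS}. Let $E$ be a vector bundle on $\cX_A$, and let $E_J^{(k)}$ be its module of sections over $R_J^{(k)}\otimes_KA$. For every $k$ we have $R\Gamma(\cX_A,E)=\lim_JE_J^{(k)}$. Each map $E_J^{(k)}\to E_J^{(k+1)}$ is of trace class over $A$, being a retract of the corresponding map for a free module.

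It follows from \cite[Lemma 8.2]{CS} that, for every $A$-module $M$, the maps
\[
(E_J^{(k)})^\vee\otimes_AM\to\underline{\Hom}_A(E_J^{(k)},M)
\]
form a pro-isomorphism in $k$. Pro-isomorphisms are stable under finite colimits. So the same holds for the constant system $R\Gamma(\cX_A,E)$. This module is therefore dualizable, and it is perfect by (G4). Its tensor product with any static module lies in degrees $\le0$, so its dual is connective.

For $\xi\in F(A)$ and a perfect complex $P$ on $\cY$, put $P_\#=R\Gamma(\cX_A,\xi^*P^\vee)^\vee$. This is a perfect module, compatible with base change, and it corepresents $M\mapsto\Map(\xi^*P,\cO_{\cX_A}\otimes_AM)$. It is connective when $P$ is a vector bundle. Resolve $\LL_{\cY}$ by vector bundles, and let $P_s$ be the stupid truncations of the resolution. Then $\colim_s(P_s)_\#$ is almost perfect. By \eqref{cech}, it is $\xi^*\LL_F$.

Thus $F$ is admissible and $\dagger$-exact, and Theorem \ref{main} applies.
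\end{proof}

\begin{rem}
Let $A$ be a separable perfectoid $K$-algebra. A map from $\GSpec A$ to a chart factors through the classical truncation of the chart, which is a rigid space. So every $G$-bundle on $\cX\times_K\GSpec A$ is, \'etale locally on $\GSpec A$, pulled back from a family over a rigid space. When $\cX$ is not algebraic, this statement takes the place of relative GAGA over perfectoid bases.
\end{rem}

\begin{thebibliography}{ABLRS}

\bibitem[ABLRS]{ABLRS} J.~Ansch\"utz, G.~Bosco, A.-C.~Le Bras, J.~E.~Rodr\'iguez Camargo and P.~Scholze, \emph{Analytic de Rham stacks of Fargues--Fontaine curves}, arXiv:2510.15196.

\bibitem[ALRS]{ALRS} J.~Ansch\"utz, A.-C.~Le Bras, J.~E.~Rodr\'iguez Camargo and P.~Scholze, \emph{Rational analytic prismatization}, arXiv:2610.27918.

\bibitem[Ar]{Ar} M.~Artin, \emph{Versal deformations and algebraic stacks}, Invent. Math. \textbf{27} (1974), 165--189.

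\bibitem[Bi1]{Bi1} J.~Bingener, \emph{Darstellbarkeitskriterien f\"ur analytische Funktoren}, Ann. Sci. \'Ec. Norm. Sup. (4) \textbf{13} (1980), 317--347.

\bibitem[Bi2]{Bi2} J.~Bingener, \emph{Analytic moduli spaces as orbit spaces}, Publ. RIMS \textbf{23} (1987), 535--542.

\bibitem[Bo]{Bo} G.~Bosco, \emph{Rational $p$-adic Hodge theory for rigid-analytic varieties}, arXiv:2306.06100.

\bibitem[Br]{Br} E.~H.~Brown, \emph{Cohomology theories}, Ann. of Math. \textbf{75} (1962), 467--484.

\bibitem[CS]{CS} D.~Clausen and P.~Scholze, \emph{Condensed mathematics and complex geometry}, lecture notes, 2022.

\bibitem[Do]{Do} A.~Douady, \emph{Le probl\`eme des modules pour les sous-espaces analytiques compacts d'un espace analytique donn\'e}, Ann. Inst. Fourier \textbf{16} (1966), 1--95.

\bibitem[Ha]{Ha} J.~Hall, \emph{Openness of versality via coherent functors}, J. Reine Angew. Math. \textbf{722} (2017), 137--182.

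\bibitem[HP]{HP} J.~Holstein and M.~Porta, \emph{Analytification of mapping stacks}, arXiv:1812.09300.

\bibitem[Ki]{Ki} R.~Kiehl, \emph{Der Endlichkeitssatz f\"ur eigentliche Abbildungen in der nichtarchimedischen Funktionentheorie}, Invent. Math. \textbf{2} (1967), 191--214.

\bibitem[Lu]{Lu} J.~Lurie, \emph{Derived algebraic geometry}, Ph.D. thesis, MIT, 2004; see also \emph{Spectral algebraic geometry}, Chapter 18.

\bibitem[HA]{HA} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem[Mi]{Mi} Y.~Mikami, \emph{Geometric properties of the analytic Emerton--Gee stack}, arXiv:2610.38115.

\bibitem[PY]{PY} M.~Porta and T.~Y.~Yu, \emph{Representability theorem in derived analytic geometry}, J. Eur. Math. Soc. \textbf{22} (2020), 3867--3951.

\bibitem[RR]{RR} J.~Rodrigues Jacinto and J.~E.~Rodr\'iguez Camargo, \emph{Solid locally analytic representations of $p$-adic Lie groups}, Represent. Theory \textbf{26} (2022), 962--1024.

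\bibitem[RC]{RC} J.~E.~Rodr\'iguez Camargo, \emph{The analytic de Rham stack in rigid geometry}, arXiv:2401.07738.

\bibitem[Sa]{Sa} R.~Savage, \emph{A representability theorem for stacks in derived geometry contexts}, arXiv:2405.08361.

\bibitem[Sc]{Sc} M.~Schlessinger, \emph{Functors of Artin rings}, Trans. Amer. Math. Soc. \textbf{130} (1968), 208--222.

\bibitem[St]{St} The Stacks Project Authors, \emph{The Stacks project}.

\bibitem[To]{To} B.~Totaro, \emph{The resolution property for schemes and stacks}, J. Reine Angew. Math. \textbf{577} (2004), 1--22.

\bibitem[Wa]{Wa} Q.~Wang, \emph{The relative GAGA Theorem and an application to the analytic mapping stacks}, arXiv:2601.12299.

\bibitem[War]{War} E.~Warner, \emph{Adic moduli spaces}, Ph.D. thesis, Stanford University, 2017.

\end{thebibliography}

\end{document}
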